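\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oO}{\overline{F}_{\mathbf{0}}}
\newcommand{\Lp}{L_{pure}}

\begin{document}

\title[The spanning tree theorem for lattice ideals]{A short proof of the spanning tree theorem for lattice ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

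\begin{abstract}
Let $L\subset\Z^n$ be an arbitrary lattice. Charalambous, Thoma and Vladoiu described the smallest binomial generating sets of the lattice ideal $I_L$ by means of spanning trees attached to classes of fibers. We give a short self-contained proof of their theorem, based on one linear map and an induction on one integer. The method also shows that $I_L$ cannot be generated by fewer polynomials than binomials. In particular, if $I_L$ is a complete intersection then it is a binomial complete intersection.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Bbbk$ be a field and $R=\Bbbk[x_1,\ldots,x_n]$. Every lattice $L\subset\Z^n$ determines an ideal
\[
I_L=\langle x^{\ub}-x^{\vb}:\ \ub,\vb\in\N^n,\ \ub-\vb\in L\rangle\subset R.
\]
By a \emph{binomial} we mean a difference of two distinct monomials. We write $\mu(I_L)$ for the least number of binomials that generate $I_L$. A binomial generating set of that size is called \emph{cardinality-minimal}.

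When $L$ is \emph{positive}, that is, $L\cap\N^n=\{\0\}$, these sets are well understood. The monomials of a given $\Z^n/L$-degree form a finite set, called a fiber. Join two of them if they have a common variable. A minimal generating set is then a choice, in each fiber, of a spanning tree on the connected components. This graph goes back to Eliahou \cite{El}, see also \cite{CT,OV}. Versions of the result appear in \cite{BCMP,CKT,RGU}, and \cite[Section 1]{GO} gives a summary. When $L$ is not positive, the fibers are infinite and the graded Nakayama lemma is not available. Already for $L=\Z$, the sets $\{x-1\}$ and $\{x^2-1,x^3-1\}$ both generate $I_L$ and neither has a redundant element.

The general case was settled by Charalambous, Thoma and Vladoiu \cite[Theorem 4.12]{CTV}. They group the fibers into ordered classes $\oF$ and define a graph on each class through membership in the ideal $I_{<\oF}$ that comes from the lower classes. Their proof uses a chain condition on the classes, an analysis of the monomial ideal generated by a fiber, and a construction of paths in three cases based on a criterion from \cite{HM}. It also uses a separate classification for lattices generated by nonnegative vectors. They later carried the order on classes over to all binomial ideals \cite{CTV2}.

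The purpose of this note is to prove their theorem more simply. We use the common-variable graph of the positive case, but disregard the variables that are invertible modulo $I_L$. This graph is finite, is the same for all fibers in a class, and needs no ideal membership test. Sending each monomial to its connected component defines a linear map, which gives the necessity of the spanning condition. Induction on the largest degree of a vertex gives its sufficiency. Positive lattices are not treated separately, and no result about them is assumed. The only outside facts used are Dickson's lemma, the Hilbert basis theorem, and the fact that a primitive vector of a lattice is part of a basis.

In Section 2 we recall the definitions of \cite{CTV} and prove one lemma about fibers. In Section 3 we introduce the graph and the linear map, and check that the graph has the same components as the one in \cite{CTV}. For positive lattices the map induces the inverse of the known isomorphism between reduced zeroth homology and minimal generators, see \cite[Section 4]{OV}.

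In Section 4 we characterize all binomial generating sets (Theorem~\ref{criterion}). The main result, Theorem~\ref{main}, follows by counting edges. Nothing after it is needed for its proof.

In Section 5 we recover the characterization of binomial complete intersections from \cite{CTV}. We also show that allowing arbitrary polynomials does not lower the number of generators. Hence complete intersections and binomial complete intersections coincide among the ideals $I_L$. For non-positive lattices this is listed as open in the introduction of \cite{CTV}, and we know of no earlier proof. Section 6 contains an example.

\section{Fibers and the Pure Sublattice}

The \emph{fiber} of $\ub\in\N^n$ is $F_{\ub}=\{x^{\vb}:\vb\in\N^n,\ \vb-\ub\in L\}$. The fibers partition the monomials, and $x^{\ab}F_{\ub}\subset F_{\ab+\ub}$ for all $\ab\in\N^n$. The defining binomials span $I_L$ over $\Bbbk$, so the coefficients of any element of $I_L$ add up to zero on each fiber. Therefore
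\begin{equation}\label{member}
x^{\ub}-x^{\vb}\in I_L\iff \ub-\vb\in L .
\end{equation}

For fibers $G,F$ write $G\le F$ if $x^{\ab}G\subset F$ for some $\ab\in\N^n$. This is a preorder. The \emph{class} $\oF$ consists of the fibers $G$ with $G\le F\le G$, and the classes are partially ordered by $\le$. The class of a binomial $B=x^{\ub}-x^{\vb}\in I_L$ is $\oF_B=\oF_{\ub}$. For a set $S$ of binomials of $I_L$ we put
\[
S_{\oF}=\{B\in S:\ \oF_B=\oF\},\qquad
I_{<\oF}=\langle B\in I_L \text{ binomial}:\ \oF_B<\oF\rangle .
\]

Let $L^+=L\cap\N^n$, let $\Lp$ be the lattice generated by $L^+$, and let $\sigma$ be the union of the supports of the elements of $L^+$. By adding finitely many of these elements we obtain a vector
\[
\wb\in L^+\quad\text{with}\quad\supp(\wb)=\sigma,
\]
which we fix. For $\ub\in\Z^n$, the vector $\ub^\sigma$ is obtained by deleting the coordinates in $\sigma$. We set $L^\sigma=\{\ub^\sigma:\ub\in L\}$ and $F^\sigma=\{\ub^\sigma: x^{\ub}\in F\}$. The device of adding a large multiple of $\wb$, used in the next lemma, is taken from \cite[Sections 2 and 3]{CTV}.

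\begin{lem}\label{fibers}
Let $F,G$ be fibers.
\begin{enumerate}
\item[(a)] If $\ub\in L$ and $\ub^\sigma\ge\0$, then $\ub^\sigma=\0$ and $\ub\in\Lp$.
\item[(b)] If $x^{\ab}G\subset F$, then $\oG=\oF$ if and only if $\ab^\sigma=\0$.
\item[(c)] The set $F^\sigma$ is finite and depends only on $\oF$. Let $\ell(F)$ be the largest coordinate sum of its elements. If $\oG<\oF$, then $\ell(G)<\ell(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For large $k$ we have $\ub+k\wb\in L^+$. Thus $\ub^\sigma=(\ub+k\wb)^\sigma=\0$ and $\ub=(\ub+k\wb)-k\wb\in\Lp$.

(b) If also $x^{\bb}F\subset G$, then $\ab+\bb\in L^+$, so $\ab^\sigma=\0$. If $\ab^\sigma=\0$, then $\bb=k\wb-\ab\ge\0$ for large $k$. Since $\ab+\bb\in L$, we get $x^{\bb}F\subset G$.

(c) By (a), distinct elements of $F^\sigma$ are incomparable, so $F^\sigma$ is finite by Dickson's lemma. The inclusion $x^{\ab}G\subset F$ gives $\ab^\sigma+G^\sigma\subset F^\sigma$. Both remaining claims now follow from (b).
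\end{proof}

Since $x^{\ub}F_{\0}\subset F_{\ub}$, part (b) shows that
\begin{equation}\label{bottom}
\oF_{\ub}=\oO\iff\ub^\sigma=\0 .
\end{equation}
So the binomials of class $\oO$ are the binomials of $I_L$ in the variables $x_i$, $i\in\sigma$. By (a) they lie in $I_{\Lp}$. They generate it, because the two terms of a binomial of $I_{\Lp}$ have equal exponents outside $\sigma$.

\section{The Graph of a Class of Fibers}

\begin{defn}\label{graph}
The graph $\nabla_{\oF}$ has vertex set $F^\sigma$, and two vertices are adjacent if their supports meet. Let $t(\oF)$ be the number of its connected components, and let $\Gamma_{\oF}$ be the complete graph whose vertices are these components. If $\oF_{\ub}=\oF$, we write $[\ub]$ for the component that contains $\ub^\sigma$. A binomial $x^{\ub}-x^{\vb}$ of class $\oF$ with $[\ub]\ne[\vb]$ \emph{gives} the edge $\{[\ub],[\vb]\}$ of $\Gamma_{\oF}$. The graph $\Gamma_{\oF}(S)$ consists of all vertices of $\Gamma_{\oF}$ and the edges given by the elements of $S_{\oF}$.
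\end{defn}

Let $V_{\oF}$ be the $\Bbbk$-vector space with the components of $\nabla_{\oF}$ as a basis. Define a $\Bbbk$-linear map
\[
\varphi_{\oF}:R\to V_{\oF},\qquad
\varphi_{\oF}(x^{\ub})=\begin{cases}[\ub]&\text{if }\oF_{\ub}=\oF,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{key}
Let $F$ be a fiber with $\oF\ne\oO$.
\begin{enumerate}
\item[(a)] For any set $S$ of binomials of $I_L$, the space $\varphi_{\oF}(\langle S\rangle)$ is spanned by $\varphi_{\oF}(S_{\oF})$.
\item[(b)] For $x^{\ub},x^{\vb}\in F$ we have $x^{\ub}-x^{\vb}\in I_{<\oF}$ if and only if $[\ub]=[\vb]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For every binomial $B\in I_L$ and every $\ab\in\N^n$,
\begin{equation}\label{rule}
\varphi_{\oF}(x^{\ab}B)=\begin{cases}\varphi_{\oF}(B)&\text{if }\ab^\sigma=\0,\\ 0&\text{if }\ab^\sigma\ne\0.\end{cases}
\end{equation}
Indeed, in the first case multiplication by $x^{\ab}$ changes neither the class nor the exponents outside $\sigma$. In the second case the two terms of $x^{\ab}B$ share a variable outside $\sigma$, so they have the same image. Now (a) follows, since the products $x^{\ab}B$ with $B\in S$ span $\langle S\rangle$, and $\varphi_{\oF}(B)=0$ unless $B\in S_{\oF}$.

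(b) By (a), $\varphi_{\oF}$ vanishes on $I_{<\oF}$, which proves one direction. Suppose that $[\ub]=[\vb]$. Lift a path in $\nabla_{\oF}$ to a sequence in $F$ from $x^{\ub}$ to $x^{\vb}$ in which any two consecutive monomials share a variable $x_i$ with $i\notin\sigma$. (If $\ub^\sigma=\vb^\sigma$, the sequence $x^{\ub},x^{\vb}$ will do, by \eqref{bottom}.) Each nonzero consecutive difference has the form $x_iB$ with $B\in I_L$, and $\oF_B<\oF$ by Lemma~\ref{fibers}(b). Adding the differences gives $x^{\ub}-x^{\vb}\in I_{<\oF}$.
\end{proof}

\begin{rem}\label{same}
The objects $t(\oF)$, $\Gamma_{\oF}$ and $\Gamma_{\oF}(S)$ are those of \cite[Definitions 4.8 and 4.10]{CTV}. There one starts from a graph whose vertices are the $\ub^\sigma$ with $x^{\ub}$ minimal in $F$ under divisibility. This vertex set is $F^\sigma$, since every monomial of $F$ is a minimal one times some $x^{\ab}$ with $\ab\in L^+$. Two vertices are joined there if they lift to $x^{\ub},x^{\vb}\in F$ with $x^{\ub}-x^{\vb}\in I_{<\oF}$. A binomial $x^{\ub}-x^{\vb}$ of class $\oF$ counts there as an edge of $\Gamma_{\oF}$ if $\ub^\sigma\neq\vb^\sigma$ and it is not in $I_{<\oF}$. For $\oF\neq\oO$, Lemma~\ref{key}(b) turns these two conditions into $[\ub]=[\vb]$ and $[\ub]\ne[\vb]$ respectively. For $\oF=\oO$, both constructions yield a single vertex.

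In \cite{CTV} the set $S_{\oF}$ is first defined by $\oF_B\le\oF$. In Theorem 4.12 there it has to be read with $\oF_B=\oF$, as it is used in the proof of that theorem, and as we have defined it; see Section 6.
\end{rem}

\section{Generating Sets of Lattice Ideals}

\subsection{The pure part}
Put $r=\rank(\Lp)$. The generators exhibited in part (b) below are those given in \cite[Section 4.1]{CTV}; compare \cite[Theorem 2.1]{ES}.

\begin{prop}\label{pure}
\leavevmode
\begin{enumerate}
\item[(a)] A set $T$ of binomials of class $\oO$ generates $I_{\Lp}$ if and only if the vectors $\ub-\vb$ with $x^{\ub}-x^{\vb}\in T$ generate $\Lp$ and every $x_i$, $i\in\sigma$, is invertible modulo $\langle T\rangle$.
\item[(b)] The least cardinality of such a set $T$ is $r$.
\item[(c)] If $S$ is a set of binomials of $I_L$ with $I_{\Lp}\subset\langle S\rangle$, then $S_{\oO}$ generates $I_{\Lp}$.
\end{enumerate}
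\end{prop}

\begin{proof}
(a) Let $K\subset\Lp$ be the lattice generated by these vectors. If $T$ generates, then $I_{\Lp}\subset I_K$, so $K=\Lp$ by \eqref{member}. Also $x^{\wb}-1\in\langle T\rangle$, so the variables are invertible. Conversely, if they are invertible, then $\ub\mapsto x^{\ub}$ defines a homomorphism from the integer vectors supported in $\sigma$ to the units of $R/\langle T\rangle$. Its kernel contains $K=\Lp$, so $\langle T\rangle$ contains all binomials of class $\oO$.

(b) By (a) we need $|T|\ge r$. If $r=0$, take $T=\emptyset$. Otherwise divide $\wb$ by a positive integer to make it primitive in $\Lp$, and extend it to a basis $\wb,\bb_2,\ldots,\bb_r$ of $\Lp$. By (a), the binomials $x^{\wb}-1$ and $x^{\bb_j^+}-x^{\bb_j^-}$, $2\le j\le r$, generate. Here $\bb^{+}$ and $\bb^-$ denote the positive and negative parts of $\bb$.

(c) Write a binomial of class $\oO$ in terms of $S$, and set $x_i=0$ for all $i\notin\sigma$. By \eqref{bottom}, this fixes the binomials of class $\oO$ and kills the other elements of $S$.
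\end{proof}

\subsection{Arbitrary lattices}

\begin{thm}\label{criterion}
A set $S$ of binomials of $I_L$ generates $I_L$ if and only if $S_{\oO}$ generates $I_{\Lp}$ and $\Gamma_{\oF}(S)$ is connected for every class $\oF\ne\oO$.
\end{thm}

\begin{proof}
Suppose that $S$ generates $I_L$. The first condition holds by Proposition~\ref{pure}(c). Let $\oF\ne\oO$ and $x^{\ub},x^{\vb}\in F$. By Lemma~\ref{key}(a), $[\ub]-[\vb]$ is a linear combination of differences $C-C'$, where $\{C,C'\}$ is an edge of $\Gamma_{\oF}(S)$. Its coefficients therefore add up to zero on each connected component of $\Gamma_{\oF}(S)$. So $[\ub]$ and $[\vb]$ lie in the same one.

Conversely, assume the two conditions. We show by induction on $\ell(F)$ that all monomials of a fiber $F$ are congruent modulo $\langle S\rangle$. For $\oF=\oO$ this follows from the first condition. Let $\oF\ne\oO$. By Lemma~\ref{fibers}(c) and the induction hypothesis, $I_{<\oF}\subset\langle S\rangle$. By Lemma~\ref{key}(b), the monomials of $F$ that lie over one vertex of $\Gamma_{\oF}$ are then congruent. Given $x^{\ub}-x^{\vb}\in S_{\oF}$, choose $\ab$ with $x^{\ab}F_{\ub}\subset F$. Then $\ab^\sigma=\0$ by Lemma~\ref{fibers}(b), so $x^{\ab+\ub}$ and $x^{\ab+\vb}$ are congruent monomials of $F$ that lie over $[\ub]$ and $[\vb]$. As $\Gamma_{\oF}(S)$ is connected, all monomials of $F$ are congruent.
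\end{proof}

We can now prove the main theorem, \cite[Theorems 4.12 and 4.14]{CTV}.

\begin{thm}\label{main}
Let $L\subset\Z^n$ be any lattice. A set $S$ of binomials of $I_L$ is a cardinality-minimal generating set of $I_L$ if and only if
\begin{enumerate}
\item $\Gamma_{\oF}(S)$ is a spanning tree of $\Gamma_{\oF}$ for every class $\oF$, and $|S_{\oF}|=t(\oF)-1$ whenever $\oF\ne\oO$;
\item $|S_{\oO}|=\rank(\Lp)$;
\item $S_{\oO}$ generates $I_{\Lp}$.
\end{enumerate}
Consequently
\begin{equation}\label{mu}
\mu(I_L)=\rank(\Lp)+\sum_{\oF\ne\oO}\bigl(t(\oF)-1\bigr).
\end{equation}
\end{thm}

\begin{proof}
The sets $S_{\oF}$ partition $S$, and Theorem~\ref{criterion} imposes one condition on each part separately. Since $\mu(I_L)$ is finite by the Hilbert basis theorem, $S$ is cardinality-minimal exactly when each part is a smallest set that meets its condition. For $\oO$ this means (2) and (3), by Proposition~\ref{pure}(b). Here (1) is automatic, as $\Gamma_{\oO}$ is a single vertex. For $\oF\ne\oO$, every edge of $\Gamma_{\oF}$ is given by some binomial, and each binomial gives at most one edge. So the smallest sets that connect $\Gamma_{\oF}$ consist of $t(\oF)-1$ binomials giving a spanning tree.
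\end{proof}

\subsection{Applications}
The same reasoning applies to minimality under inclusion, and yields the invariants of \cite[Corollaries 4.15 and 4.16]{CTV}.

\begin{cor}
Every inclusion-minimal binomial generating set of $I_L$ has exactly $t(\oF)-1$ elements of class $\oF$, for each $\oF\ne\oO$. The multiset of the classes of the elements of a cardinality-minimal generating set depends only on $L$.
\end{cor}

Conditions (2) and (3) of Theorem~\ref{main} can be made explicit, as in \cite[Theorem 4.1]{CTV}. The evaluation at a $0/1$ point in the proof below comes from there.

\begin{cor}\label{shape}
A set $T$ of $r$ binomials of $I_{\Lp}$ generates $I_{\Lp}$ if and only if, up to order and signs, $T=\{x^{\ub_i}-x^{\vb_i}:1\le i\le r\}$, where
\begin{enumerate}
\item[(i)] the vectors $\ub_i-\vb_i$ form a basis of $\Lp$;
\item[(ii)] all $\ub_i$ and $\vb_i$ are supported in $\sigma$;
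\item[(iii)] $\supp(\vb_i)\subset\bigcup_{j<i}\supp(\ub_j)$ for all $i$, so that $\vb_1=\0$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i)--(iii). Induction on $i$ shows that $x^{\vb_i}$ and $x^{\ub_i}$ are invertible modulo $\langle T\rangle$. By (i), these monomials involve every variable indexed by $\sigma$, so Proposition~\ref{pure}(a) applies.

Conversely, let $T$ generate. Parts (c) and (b) of Proposition~\ref{pure} give $T=T_{\oO}$, which is (ii), and part (a) gives (i). Take a longest list of distinct elements of $T$, with signs, that satisfies (iii). Let $\tau$ be the union of the supports of its $\ub_j$. Both terms of any unlisted element involve a variable outside $\tau$. Hence all of $T$ vanishes at the $0/1$ point with support $\tau$. So does $x^{\wb}-1$, whence $\sigma\subset\tau$. By (ii), no element is unlisted.
\end{proof}

\section{Complete Intersections}

We first drop the requirement that the generators be binomials.

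\begin{thm}\label{poly}
Every set of polynomials that generates $I_L$ has at least $\mu(I_L)$ elements.
\end{thm}

\begin{proof}
In each fiber $F\in\oO$ choose a monomial $x^{\ub_F}$. Let $\psi:R\to\Lp\otimes_{\Z}\Bbbk$ be the linear map that sends $x^{\ub}\in F\in\oO$ to $(\ub-\ub_F)\otimes1$, and all other monomials to $0$. It sends a binomial $x^{\ub}-x^{\vb}\in I_L$ to $(\ub-\vb)\otimes1$ if $\ub^\sigma=\0$, and to $0$ otherwise. So $\psi$ also obeys the rule \eqref{rule}. Let
\[
\Phi:R\longrightarrow(\Lp\otimes_{\Z}\Bbbk)\oplus\bigoplus_{\oF\ne\oO}V_{\oF}
\]
have components $\psi$ and $\varphi_{\oF}$. Let $p\in\Bbbk^n$ be the $0/1$ point with support $\sigma$. By \eqref{rule} and linearity,
\[
\Phi(fg)=f(p)\,\Phi(g)\qquad\text{for all } f\in R,\ g\in I_L .
\]
Thus the image of any generating set of $I_L$ spans $\Phi(I_L)$. The images of the binomials of class $\oO$ span the first summand, which has dimension $r$. Those of class $\oF\ne\oO$ span a subspace of $V_{\oF}$ of dimension $t(\oF)-1$. By \eqref{mu}, $\dim\Phi(I_L)=\mu(I_L)$.
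\end{proof}

Next we compare $I_L$ with the ideal $I_{L^\sigma}\subset\Bbbk[x_i:i\notin\sigma]$, following \cite[Lemma 5.3 and Theorem 5.4]{CTV}.

\begin{prop}\label{reduce}
The lattice $L^\sigma$ is positive, and $\mu(I_L)=r+\mu(I_{L^\sigma})$.
\end{prop}

\begin{proof}
Positivity is Lemma~\ref{fibers}(a). By Lemma~\ref{fibers}(b), each class for $L^\sigma$ is then a single fiber, which we identify with its set of exponents. If $x^{\ub}\in F$, $\zb\in L$ and $\ub^\sigma+\zb^\sigma\ge\0$, then $x^{\ub+\zb+k\wb}\in F$ for large $k$. So $F^\sigma$ is the whole $L^\sigma$-fiber of $\ub^\sigma$. If $\ub^\sigma=\vb^\sigma$, then $x^{\ub-\vb+k\wb}F_{\vb}\subset F_{\ub}$ for large $k$, so $\oF_{\ub}=\oF_{\vb}$ by Lemma~\ref{fibers}(b). Hence $\oF\mapsto F^\sigma$ is a bijection from the classes for $L$ to the fibers for $L^\sigma$. It preserves the graphs $\nabla$ and sends $\oO$ to $\{\0\}$. Now apply \eqref{mu} to both lattices.
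\end{proof}

The height of $I_L$ equals $\rank(L)$ by \cite[Corollary 2.2]{ES}. So $I_L$ is a \emph{complete intersection} if $\rank(L)$ polynomials generate it, and a \emph{binomial complete intersection} if $\rank(L)$ binomials do. The equivalence of (2) and (3) below is \cite[Theorem 5.5]{CTV}.

\begin{cor}\label{ci}
For every lattice $L\subset\Z^n$ the following are equivalent:
\begin{enumerate}
\item $I_L$ is a complete intersection;
\item $I_L$ is a binomial complete intersection;
\item $I_{L^\sigma}$ is a complete intersection.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{poly}, each of (1) and (2) says that $\mu(I_L)=\rank(L)$, and (3) says that $\mu(I_{L^\sigma})=\rank(L^\sigma)$. The projection $L\to L^\sigma$ has kernel $\Lp$ by Lemma~\ref{fibers}(a), so $\rank(L)=r+\rank(L^\sigma)$. Proposition~\ref{reduce} completes the proof.
\end{proof}

Since $L^\sigma$ is positive, condition (3) is covered by the matrix criterion of Morales and Thoma \cite[Theorem 3.9]{MT}.

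\section{Example}

We revisit the lattice of \cite[Section 6]{CTV}, generated in $\Z^5$ by
\[
(3,0,1,-1,0),\quad(0,1,6,0,-1),\quad(1,1,0,0,0),\quad(5,0,0,0,0).
\]
Its projection to the last three coordinates is the kernel of $(1,1,6)$, which is positive. So $\sigma=\{1,2\}$, and the last two vectors form a basis of $\Lp$. There is one class for each $d\in\N$. The vertices of its graph $\nabla$ are the monomials $x_3^ax_4^bx_5^c$ with $a+b+6c=d$.

For $d=1$ there are two isolated vertices, $x_3$ and $x_4$. For $d\ge2$, the vertex $x_3x_4^{d-1}$ is adjacent to every other vertex that is not a power of $x_5$. A power of $x_5$ is isolated for $d=6$, and is adjacent to $x_3^{d-6}x_5$ for $d>6$. Thus $t=2$ for $d\in\{1,6\}$, and $t=1$ otherwise. By Theorem~\ref{main} and Corollary~\ref{shape}, $\mu(I_L)=2+1+1=4$, and
\[
S=\{x_1x_2-1,\ \ x_1^5-1,\ \ x_1^3x_3-x_4,\ \ x_2x_3^6-x_5\}
\]
is a cardinality-minimal generating set. For $d=2$ we have $t-1=0$, while three elements of $S$ lie in lower classes. This is why $S_{\oF}$ must be defined by equality of classes.

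\end{document}
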